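\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\La}{\Lambda}
\newcommand{\ov}{\overline}

\begin{document}

\begin{center}
{\bf\LARGE Summands of completely decomposable modules\\[2mm] over integral domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\bf Abstract.} A torsion-free module over an integral domain is completely decomposable if it is a direct sum of modules of rank one. By the Baer--Kulikov--Kaplansky theorem, the completely decomposable abelian groups are closed under direct summands. This paper determines all the domains over which that theorem holds. We prove that it holds over $R$ if and only if the integral closure of each $R_P$ is a valuation domain and every connected closed subset of $\Spec(R)$ is irreducible. The same conditions characterize the domains over which summands of separable modules are separable. This extends results of Goeters \cite{Go} and of Fuchs and Mac\'ias-D\'iaz \cite{FM} on $h$-local Pr\"ufer domains. In particular, both properties hold over every Pr\"ufer domain of finite character or of dimension one, and both fail over a two-dimensional B\'ezout domain.

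\section{\bf Introduction}

A torsion-free module over an integral domain $R$ is \emph{completely decomposable} if it is a direct sum of submodules of rank one. It is \emph{separable} if each of its finite subsets lies in a completely decomposable direct summand of finite rank \cite{FS}. We call $R$ a \emph{BKK domain} if every direct summand of a completely decomposable $R$-module is completely decomposable. The name refers to the theorem that $\mathbb Z$ has this property, which originates in Baer's 1937 paper \cite{Ba} and was completed by Kulikov and Kaplansky; see \cite{Fu}, Theorem 86.7. Its companion, due to Fuchs, states that summands of separable groups are separable (\cite{Fu}, Theorem 87.5).

The question of which domains share these properties has been approached from several sides. In 1968, Kolettis proved that direct sums of homogeneous modules are closed under summands \cite{Ko}. In 1976, Lady showed that, over a locally factorial Noetherian domain, a summand of a completely decomposable flat module may fail to be completely decomposable \cite{La}. Recall that $R$ has \emph{finite character} if each nonzero element lies in only finitely many maximal ideals, and is \emph{$h$-local} if, in addition, each nonzero prime lies in a unique maximal ideal. In 1999, Olberding proved that pure submodules of finite direct sums of ideals are always summands exactly when $R$ is an $h$-local Pr\"ufer domain \cite{Ol}. From this, Goeters derived the finite rank case of the Baer--Kulikov--Kaplansky theorem for such domains \cite{Go}. In 2010, Fuchs and Mac\'ias-D\'iaz removed the restriction on the rank: \emph{$h$-local Pr\"ufer domains are BKK domains} (\cite{FM}, Theorem 3.2). They also reduced the problem for separable modules to the one for completely decomposable modules, using a slightly stronger notion of separability (\cite{FM}, Lemma 4.1). Since Olberding's theorem characterizes $h$-local Pr\"ufer domains, this method stops at that class. More recently, \'Alvarez, Herbera and P\v r\'ihoda studied the parallel problem for direct sums of finitely generated torsion-free modules in dimension one \cite{AHP}. For a one-dimensional local Noetherian domain, they showed that this class is closed under summands if and only if the integral closure is local. As far as we know, BKK domains have not been characterized even among Pr\"ufer domains.

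This paper characterizes them among all domains, by means of two conditions. The first one is local. Following Papick \cite{Pa}, $R$ is an \emph{$i$-domain} if the integral closure of $R_P$ is a valuation domain for every prime $P$; equivalently, if the integral closure $\ov R$ is Pr\"ufer and has only one prime over each prime of $R$. The second one is topological:
\begin{center}
(C)\qquad every nonempty connected closed subset of $\Spec(R)$ is irreducible.
\end{center}

Section~\ref{s2} collects basic facts and shows that both conditions are necessary. When either one fails, we construct a summand of a completely decomposable module which is not even separable. These modules have countably infinite rank; we do not claim that the conditions are necessary if only modules of finite rank are allowed.

Section~\ref{s3} proves the main result (Theorem~\ref{main}): \emph{$R$ is a BKK domain if and only if it is an $i$-domain satisfying} (C). Over a local $i$-domain, modules of rank one have local endomorphism rings, and one is in the setting of Krull--Schmidt theory (cf. \cite{Wa}). The difficulty is global, since homomorphisms between modules of rank one need not localize and pure submodules need not split. We translate the problem into the search for a matrix of rank one in a ring of matrices, and find this matrix by descending through $\Spec(R)$. Condition (C) is what allows partial solutions to be glued. The integrally closed and Noetherian cases follow as corollaries.

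Section~\ref{s4} provides criteria for (C) and examples. In particular, all the implications below are strict, where the first three classes consist of Pr\"ufer domains:
\[
\text{Dedekind}\Rightarrow h\text{-local}\Rightarrow\text{finite character}
\Rightarrow\text{integrally closed BKK}\Rightarrow\text{Pr\"ufer}.
\]

\section{\bf Basic results and necessary conditions}\label{s2}

Throughout, $R$ is a domain with quotient field $K$. An overring is a ring $T$ between $R$ and $K$, and $\ov T$ is its integral closure. A prime used as a subscript is always a prime of $R$ and denotes localization as an $R$-module. Thus $\ov T_\p$ is the integral closure of $T_\p$. The following standard facts will be used freely.

\begin{itemize}
\item {\tt Fact 1.} Let $N$ be an $R$-submodule of a $K$-vector space and $x$ a vector. The set $\{\p\mid x\in N_\p\}$ is open in $\Spec(R)$, and $x\in N$ if this set contains all maximal ideals. For an ideal $J$ of an overring $T$, we have $V(J\cap R)=\{\p\mid JT_\p\ne T_\p\}$.

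\item {\tt Fact 2.} Let $R$ be an $i$-domain and $T$ an overring. Then $\ov T_\p$ is a valuation domain, since it contains $\ov R_\p$. So $T_\p$ is local, and its nonunits remain nonunits in $\ov T_\p$. Also, the primes of $R$ contained in $\p$ form a chain.

\item {\tt Fact 3.} If $W\subseteq W'$ are valuation domains of $K$, the maximal ideal of $W'$ lies in that of $W$. Hence, in Fact 2, the nonunits of $T_\p$ lie in the maximal ideal of $\ov R_\p$, and the maximal ideal of $\ov T_Q$ lies in $\ov T_\p$ whenever $Q\subseteq\p$.
\end{itemize}

The next lemma isolates the way in which (C) enters our arguments.

\begin{lemma}\label{part}
Assume $R$ satisfies {\rm (C)}. Then:\\
{\rm (1)} Every ring of fractions of $R$ satisfies {\rm (C)}.\\
{\rm (2)} Let $Y\subseteq\Spec(R)$ be closed, and let $\mathcal O$ be a family of open sets such that $V(Q)$ lies in a member of $\mathcal O$ for each $Q\in Y$. Then $Y$ is a disjoint union of finitely many closed sets $Y_\nu$, each contained in a member of $\mathcal O$.\\
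{\rm (3)} Given such a partition and an ideal $\mathfrak a$ with $V(\mathfrak a)=Y$, there are $\epsilon_\nu\in R$ such that, for $\p\in Y_\nu$, the elements $\epsilon_\nu-1$ and $\epsilon_\mu$ $(\mu\ne\nu)$ lie in $\mathfrak aR_\p$.
\end{lemma}

\begin{proof}
(1) A nonempty connected subspace of $\Spec(R)$ has connected, hence irreducible, closure. So it is itself irreducible.

(2) Each connected component of $Y$ has the form $V(Q)$, and it is an intersection of clopen subsets of $Y$ (\cite{St}, Tag 00EG). By quasi-compactness, it has a clopen neighborhood in $Y$ contained in a member of $\mathcal O$. Finitely many of these cover $Y$, and we make them disjoint.

(3) Lift the corresponding idempotents of $R/\mathfrak a$ to elements of $R$.
\end{proof}

We now turn to the necessity of the two conditions. Let $T$ be an overring and $A$ a torsion-free $T$-module. An $R$-summand $L$ of $A$ satisfies $L=A\cap KL$, so it is a $T$-submodule. Therefore complete decomposability and separability of $A$ mean the same over $R$ and over $T$, and counterexamples may be built over any overring. Both constructions below use patching along an ideal, in the manner of Milnor \cite{Mi}. The first should be compared with the result of \cite{AHP} quoted above.

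\begin{proposition}\label{nec1}
If $R$ is not an $i$-domain, then some completely decomposable $R$-module has a direct summand which is not separable.
\end{proposition}

\begin{proof}
We first find an overring $U$, a field $k$, and a surjective ring homomorphism $\chi=(\chi_1,\chi_2):U\to k\times k$ such that $\chi_1$ and $\chi_2$ agree on $R$. Choose $P$ such that $S=\ov R_P$ is not a valuation domain. If $S$ has two maximal ideals, with residue fields $k_1$ and $k_2$, let $k$ be the residue field of $R_P$ and let $U$ be the preimage in $S$ of $k\times k\subseteq k_1\times k_2$. If $S$ is local, let $k$ be its residue field and choose $u\in K$ with $u,u^{-1}\notin S$. By \cite{Ka2}, Theorem 67, no polynomial over $S$ with a unit coefficient vanishes at $u$. So $U=S[u]$ maps onto $k[X]$, and hence onto $k[X]/(X^2-X)=k\times k$.

Set $I=\ker\chi$ and $T=\{x\in U\mid\chi_1(x)=\chi_2(x)\}$, and pick $\eta\in U$ with $\chi(\eta)=(1,0)$. Let $F$ be the free $U$-module with basis $e_0,e_1,\dots$, and consider the $T$-module
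\[
A=\Big\{\sum x_ie_i\in F\ \Big|\ \chi_2(x_i)=\chi_1(x_{i+1})\text{ for all }i\ge0\Big\}.
\]
It contains $IF$, $U\eta e_0$, and the elements $v_i=(1-\eta)e_i+\eta e_{i+1}$. For $x\in A$, the elements $f_i(x)=(1-\eta)x_i+\eta x_{i+1}$ lie in $T$ and are almost all zero. Applying $\chi$ to each coordinate, we see that
\[
h(x)=x-x_0\eta e_0-\sum_{i\ge0}f_i(x)v_i\in IF.
\]
Hence $x\mapsto(x_0,(f_i(x))_i,h(x))$ is a split embedding of $A$ in the completely decomposable module $U\oplus T^{(\omega)}\oplus IF$.

Suppose $A=L_1\oplus\dots\oplus L_r\oplus A'$, where the $L_j$ have rank one and $\eta e_0\in\bigoplus L_j$. Since $UA=F$, we get $F=\bigoplus UL_j\oplus UA'$ and $IF=\bigoplus IL_j\oplus IA'$. Each $UL_j$ is a projective $U$-module of rank one, so $UL_j/IL_j\cong k\times k$. This module is generated by its $k$-subspace $L_j/IL_j$. By the definition of $A$, no nonzero element of $A/IF$ is annihilated by $\eta$ in $F/IF$. Thus $L_j/IL_j$ is a proper subspace, hence a line distinct from both axes. It follows that $1-\eta$ annihilates no nonzero element of $\bigoplus L_j/IL_j$. But it annihilates the nonzero class of $\eta e_0$, a contradiction.
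\end{proof}

The second construction uses the familiar projective modules attached to countably generated pure ideals (cf. Lazard \cite{Lz}).

\begin{proposition}\label{nec2}
Let $R$ be a Pr\"ufer domain which does not satisfy {\rm (C)}. Then some direct sum of ideals of $R$ has a direct summand which is not separable.
\end{proposition}

\begin{proof}
Let $I$ be a proper radical ideal such that $V(I)$ is connected and reducible. Then $I\ne0$, and $D=R/I$ has no nontrivial idempotents but is not a domain. All local rings of $D$ are domains, since proper radical ideals of a valuation domain are prime.

We first show that $II^{-1}=I$. Suppose $s\in II^{-1}\setminus I$. Let $Q\in V(I)$ with $s\notin Q$, and let $M\supseteq Q$ be maximal. The prime $IR_M$ does not contain $s$, whereas $s\in IR_M(R_M:IR_M)$. A nonzero nonmaximal prime $\mathfrak q$ of a valuation domain $W$ satisfies $\mathfrak q(W:\mathfrak q)=\mathfrak q$. Hence $IR_M=MR_M$ and $Q=M$. So the image of $\Spec(D[1/s])$ in $\Spec(D)$, a nonempty open set, consists of closed points. It is then closed by \cite{St}, Tag 00HY, and therefore equals $\Spec(D)$. Thus $D$ is reduced, connected and zero-dimensional, that is, a field. This is absurd.

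Let $\mathfrak q$ be a minimal prime of $D$; it is nonzero. Each $a\in\mathfrak q$ vanishes in the localization at any maximal ideal containing $\mathfrak q$, so $\operatorname{ann}(a)+\mathfrak q=D$. Hence there are nonzero $a_0,a_1,\dots$ in $\mathfrak q$ with $a_i=a_ia_{i+1}$. Put $a_{-1}=0$ and $N=\bigcup a_iD$. The map $N\to D^{(\omega)}$, $x\mapsto(x(a_i-a_{i-1}))_{i\ge0}$, is split by the map sending the $i$th basis vector to $a_{i+1}$. We obtain a nonzero idempotent endomorphism $\bar\epsilon$ of $D^{(\omega)}$ whose matrix has entries in $\mathfrak q$. Lift it to an endomorphism $\epsilon$ of $F=R^{(\omega)}$ and set
\[
A=\epsilon F+IF=\{x\in F\mid(1-\epsilon)x\in IF\}.
\]
The map $A\to F\oplus IF$, $x\mapsto(x,(1-\epsilon)x)$, is split by $(x,y)\mapsto\epsilon x+y$.

Let $p$ be a projection of $A$ onto a summand of rank one. Then $p(IF)\subseteq II^{-1}F=IF$, so $p$ induces an idempotent $\bar p$ on $A/IF=\operatorname{im}\bar\epsilon$. The endomorphism $\psi=p\epsilon$ of $F$ has rank at most one. So it has a trace $c\in R$, and $\psi^2=c\psi$. Its reduction $\bar\psi=\bar p\bar\epsilon$ is idempotent and has entries in $\mathfrak q$. Taking traces gives $\bar c=\bar c^{\,2}\in\mathfrak q$, whence $\bar c=0$ and $\bar\psi=\bar c\bar\psi=0$. Thus every summand of $A$ of rank one lies in $IF$. As $A\ne IF$, the module $A$ is not separable.
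\end{proof}

\section{\bf The Baer--Kulikov--Kaplansky property}\label{s3}

This section shows that the two obstructions found above are the only ones.

\begin{thm}\label{main}
For a domain $R$, the following statements are equivalent:\\
{\rm (i)} Every direct summand of a completely decomposable $R$-module is completely decomposable;\\
{\rm (ii)} Every direct summand of a separable $R$-module is separable;\\
{\rm (iii)} $R$ is an $i$-domain and every nonempty connected closed subset of $\Spec(R)$ is irreducible.
\end{thm}

We reach the proof through a series of lemmas, in all of which \emph{$R$ is an $i$-domain satisfying} (C). Lemmas \ref{classes} to \ref{exist} deal with matrices, and Lemmas \ref{exch} and \ref{sep} apply them to modules.

By a \emph{tiled algebra} we mean a ring $\La=(\La_{ij})\subseteq M_n(K)$, where the $\La_{ij}$ are $R$-submodules of $K$ with $1\in\La_{ii}$ and $\La_{ij}\La_{jk}\subseteq\La_{ik}$. Elements of $K^n$ are columns, $e_1,\dots,e_n$ is the standard basis, and $e_j^*$ is the transpose of $e_j$. So $\La e_j$ consists of the columns whose $i$th entry lies in $\La_{ij}$ for all $i$. Each $(\La_{ii})_\p$ is local by Fact 2. Write $i\sim_\p j$ if there is a nonzero $c\in(\La_{ij})_\p$ with $c^{-1}\in(\La_{ji})_\p$; in this case $(\La_{ii})_\p=(\La_{jj})_\p$. This is an equivalence relation on $\{1,\dots,n\}$, whose classes we call \emph{$\p$-classes}. The set $\{\p\mid i\sim_\p j\}$ is open. In particular, if $P\subseteq Q$, each $P$-class is a union of $Q$-classes. For a set $t$ of indices, $\La_t$ and $\phi_t$ denote the $t\times t$ blocks of $\La$ and of a matrix $\phi$.

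Let $\phi\in\La$ and $w,y\in K^n$. We say that $j$ is a \emph{pivot} of $w$ at $\p$ if $w_j\ne0$ and $w/w_j\in\La_\p e_j$. We say that $j$ is a \emph{$\phi$-pivot} of $y$ at $\p$ if
\[
(\phi y)_j\ne0\quad\text{and}\quad y/(\phi y)_j\in\La_\p e_j.
\]
Both are open conditions on $\p$ and are unaffected by nonzero scalar factors. A $\phi$-pivot of $y$ is a pivot of $\phi y$.

\begin{lemma}\label{classes}
Let $\La$ be a tiled algebra, $\phi\in\La$, and $P$ a prime. Then:\\
{\rm (1)} If $i\not\sim_Pj$, then $(\La_{ij}\La_{ji})_P$ lies in the maximal ideal of $(\La_{ii})_P$.\\
{\rm (2)} If $1-\phi$ is not invertible in $\La_P$, then $1-\phi_t$ is not invertible in $(\La_t)_P$ for some $P$-class $t$.\\
{\rm (3)} If $\phi x=x$ and $1$ is a pivot of $x$ at $P$, then $1-\phi_t$ is not invertible in $(\La_t)_P$, where $t$ is the $P$-class of $1$.\\
{\rm (4)} If $y$ is supported in a $P$-class $t$, every $\phi$-pivot of $y$ at a prime containing $P$ belongs to $t$.
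\end{lemma}

\begin{proof}
(1) If $c\in(\La_{ij})_P$, $d\in(\La_{ji})_P$ and $cd$ is a unit of $(\La_{ii})_P$, then $c^{-1}=d(cd)^{-1}\in(\La_{ji})_P$.

(2) Let $i\not\sim_Pj$, $c\in(\La_{ij})_P$ and $\theta\in\La_P$. The matrix $\nu=ce_ie_j^*\theta$ satisfies $\nu^2=d\nu$, where $d=c\theta_{ji}$ is a nonunit of $(\La_{ii})_P$. So $1-\nu$ has the inverse $1+(1-d)^{-1}\nu$ in $\La_P$. Thus $ce_ie_j^*$ lies in the Jacobson radical of $\La_P$. Hence $1-\phi$ is congruent to its block diagonal part modulo the radical.

(3) We may assume $x_1=1$, so that $x_k\in(\La_{k1})_P$ for all $k$. We have $(1-\phi_t)(x_i)_{i\in t}=(\sum_{k\notin t}\phi_{ik}x_k)_{i\in t}$. If $1-\phi_t$ were invertible, then $1=x_1$ would lie in $\sum_{k\notin t}(\La_{1k}\La_{k1})_P$, against (1).

(4) Such a $\phi$-pivot $j$ is also one at $P$. So $1=\sum_{k\in t}\phi_{jk}y_k/(\phi y)_j$ lies in $\sum_{k\in t}(\La_{jk}\La_{kj})_P$, and (1) applies.
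\end{proof}

\begin{lemma}\label{row}
Let $\La$ be a tiled algebra, $\phi\in\La$ and $y\in K^n$.\\
{\rm (1)} If $y$ has a $\phi$-pivot at every prime, there is a row $g$ with $yg\in\La$ and $g\phi y=1$.\\
{\rm (2)} Conversely, given such a row and a prime $\p$, there is a $j$ such that $(\phi y)_jg_j$ is a unit of $(\La_{jj})_\p$, and this $j$ is a $\phi$-pivot of $y$ at $\p$.
\end{lemma}

\begin{proof}
(1) Let $G$ be the $R$-module of rows $g$ with $yg\in\La$. If $j$ is a $\phi$-pivot at $\p$, then $e_j^*/(\phi y)_j\in G_\p$. So $1\in(G\phi y)_\p$ for every $\p$.

(2) The diagonal entries $(\phi y)_jg_j$ of $\phi yg\in\La$ have sum $1$. By Fact 3, one of them is a unit of the corresponding ring $(\La_{jj})_\p$. Divide the column $yg_j\in\La e_j$ by this unit.
\end{proof}

Given $\La$, $\phi$ and a closed set $Z\subseteq\Spec(R)$, we call $y$ \emph{good at $\p$} if it has a $\phi$-pivot $j$ at $\p$, subject to $j\sim_\p1$ when $\p\in Z$. The primes at which $y$ is good form an open set. Our aim is to find a vector which is good everywhere. We need an approximation result for scalars.

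\begin{lemma}\label{scalar}
Let $T$ be an overring, $J$ a finitely generated ideal of $T$, and $\lambda,b\in T$ with $b\ne0$. There is $\delta\in R$ such that $J\subseteq(\lambda+\delta b)\ov T_\p$ for every prime $\p$ with $JT_\p\ne T_\p$ and $bT_\p=T_\p$.
\end{lemma}

\begin{proof}
Let $Y=V(J^2\cap R)=\{\p\mid JT_\p\ne T_\p\}$, and consider the open sets
\[
O_i=\{\p\mid J\subseteq(\lambda+ib)\ov T_\p\}\quad(i=0,1),\qquad O_2=\{\p\mid b^2\in J\ov T_\p\}.
\]
For $Q\in Y$, let $v$ be the valuation of $\ov T_Q$ and $\gamma>0$ the least value of $v$ on $J$, with $\gamma=\infty$ if $J=0$. If $v(b)<\gamma$, then $v(\lambda+ib)<\gamma$ for some $i\in\{0,1\}$, and $V(Q)\subseteq O_i$ by Fact 3. Otherwise $v(b^2)>\gamma$, and $V(Q)\subseteq O_2$ for the same reason.

By Lemma~\ref{part}, $Y$ is a disjoint union of closed sets $Y_i\subseteq O_i$ $(i=0,1,2)$, and there is $\delta\in R$ with $\delta-i\in J^2T_\p$ for $\p\in Y_i$ and $i=0,1$. For such $\p$, we have $(\delta-i)b\in(\lambda+ib)J\ov T_\p$. So $\lambda+\delta b$ and $\lambda+ib$ are associates in $\ov T_\p$, as desired. For $\p\in Y_2$, the element $b$ is a nonunit of $T_\p$, and nothing is required.
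\end{proof}

The following lemma is the core of the proof.

\begin{lemma}\label{extend}
Let $\La$, $\phi$ and $Z$ be as above. Let $P$ be a prime such that there is only one $P$-class and $1-\phi$ is not invertible in $\La_P$. Suppose that, for each prime $Q\supsetneq P$, some vector is good on all of $V(Q)$. Then some vector is good on all of $V(P)$.
\end{lemma}

\begin{proof}
Inverting the elements of $1+P$ changes nothing at the primes of $V(P)$. So, by Lemma~\ref{part}(1), we may assume that every maximal ideal contains $P$. Every prime is then comparable with $P$. After conjugating by a diagonal matrix, we may also assume that $\La_P=M_n(S)$, where $S=(\La_{11})_P$. Let $\n$ be the maximal ideal of $S$. Put $T=\bigcap_i\La_{ii}$, so that $\La$ is a $T$-algebra and $T_P=S$.

Since $1-\phi$ is not invertible, some entry $\phi_{kl}$ is a unit of $S$. Since $S/\n$ is a field, there is $\theta\in M_n(S)$ with $\phi\theta\phi\equiv\phi\pmod\n$. Choose $a\in R\setminus P$ such that
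\[
a\in\La_{ij}\ \text{ for all }i,j,\qquad a\theta\in M_n(T),\qquad a/\phi_{kl}\in T.
\]
Then $aT\subseteq\La_{ij}$, and $a^2\La_{ij}\subseteq T$ because $\La_{hi}\La_{ij}\La_{jh}\subseteq\La_{hh}$ for all $h$. Let $\Sigma=V(aT\cap R)$. Its members contain $a$, so they contain $P$ properly. There are two kinds of primes:
\begin{itemize}
\item If $\p\notin\Sigma$, then $a$ and $\phi_{kl}$ are units of $T_\p$, and $\theta\in\La_\p=M_n(T_\p)$. In particular, there is only one $\p$-class.
\item If $\p\in\Sigma$, then $a$ is a nonunit of every $(\La_{jj})_\p$. Otherwise $a^{-1}=a^2a^{-3}$ would lie in $T_\p$.
\end{itemize}
If $\Sigma$ is empty, $e_l$ is good everywhere. So assume that $\Sigma$ is not empty.

\begin{claim}
There are $y_0\in T^n$ and $N\ge1$ such that every $y\in y_0+a^NT^n$ is good on $\Sigma$, and some coordinate of $\phi y$ is a unit of $S$.
\end{claim}

Let $Q\in\Sigma$, let $x$ be good on $V(Q)$, and let $i$ be a $\phi$-pivot of $x$ at $Q$. After rescaling, $x\in\La e_i$ and $s=(\phi x)_i\in R\setminus Q$. For $\p\supseteq Q$, the primes of $R_\p$ form a chain, so a power of $a\in Q$ lies in $sR_\p$. By quasi-compactness, there is an $h$ such that the open set
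\[
O_Q=\{\p\mid x\text{ is good at }\p\text{ and }a^h\in sR_\p\}
\]
contains $V(Q)$. Let $\p\in O_Q\cap\Sigma$, let $j$ be any $\phi$-pivot of $x$ at $\p$, and put $\mu=(\phi x)_j\in S$. Then $s/\mu\in(\La_{ij})_\p\subseteq S$, so $\mu$ is a unit of $S$. Moreover, as $aT^n\subseteq\La e_i$,
\[
\mu^{-1}a^{h+2}T_\p^n\subseteq a\,(s/\mu)\,aT_\p^n\subseteq a\La_\p e_j.
\]
Thus each $y\in x+a^{h+2}T_\p^n$ satisfies $y/\mu\in\La_\p e_j$ and $(\phi y)_j/\mu\in1+a(\La_{jj})_\p$. So $j$ is a $\phi$-pivot of $y$ at $\p$, and $(\phi y)_j$ is a unit of $S$. Put $y_Q=a^2x\in T^n$ and $N_Q=h+4$. We have shown that, for $\p\in O_Q\cap\Sigma$, every $y\in y_Q+a^{N_Q}T_\p^n$ is good at $\p$ and $\phi y$ has a coordinate which is a unit of $S$.

By Lemma~\ref{part}(2), $\Sigma$ has a finite closed partition with parts $\Sigma_\nu\subseteq O_{Q_\nu}$. Let $N=\max N_{Q_\nu}$, and take the elements $\epsilon_\nu$ of Lemma~\ref{part}(3) for the ideal $a^NT\cap R$. Then $y_0=\sum\epsilon_\nu y_{Q_\nu}$ is congruent to $y_{Q_\nu}$ modulo $a^NT_\p^n$ for $\p\in\Sigma_\nu$. This proves the claim.

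\begin{claim}
There is $y\in y_0+a^NT^n$ such that $w=\phi y$ satisfies $w\in w_k\ov T_\p^{\,n}$ at every prime $\p$ at which $w$ has no pivot.
\end{claim}

We take $y=y_0+\delta a^Ne_l$ with $\delta\in R$. Let $c=\phi e_l/\phi_{kl}\in a^{-3}T^n$. The vector $w'=w-w_kc$ does not depend on $\delta$, and $a^5w'\in T^n$. Let $J$ be the ideal of $T$ generated by the coordinates of $a^5w'$. Choose $\delta$ by Lemma~\ref{scalar} for $\lambda=a^5(\phi y_0)_k$ and $b=a^{N+5}\phi_{kl}$, and note that $\lambda+\delta b=a^5w_k$. Suppose $w$ has no pivot at $\p$. By Claim 1, $\p\notin\Sigma$. So $b$ is a unit of $T_\p$, the vectors $w$ and $c$ lie in $T_\p^n$, and no coordinate of $w$ is a unit of $T_\p$. Therefore $JT_\p\ne T_\p$. It follows that $w'$, and hence $w$, lies in $w_k\ov T_\p^{\,n}$, as claimed.

Fix this $y$ and $w$. Let $B$ be the closed set of primes at which $w$ has no pivot. By Claim 1, $B$ misses $\Sigma$ and does not contain $P$.

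\begin{claim}
There is a row $g$ with $gw=1$ such that $wg\in\La_\p$ for $\p\notin B$, while for $\p\in B$ the row $w_kg$ has entries in $T_\p$ and is congruent to $e_k^*$ modulo the maximal ideal of $T_\p$.
\end{claim}

Let $G$ be the module of rows $g$ with $wg\in\La$, and let $\mathfrak b=Gw\cap R$. As in Lemma~\ref{row}(1), $V(\mathfrak b)\subseteq B$. If $B$ is empty, we are done. Otherwise $w_k\ne0$ by Claim 2. Set
\[
\mathfrak d=\{s\in R\mid sw/w_k\in\La e_k\},\qquad O=\{\p\notin\Sigma\mid w/w_k\in\ov T_\p^{\,n}\}.
\]
Then $O$ is open and $B\subseteq V(\mathfrak d)\cap O$. If $w$ has a pivot $j$ at $\p\in O$, then $w_k/w_j\in T_\p$ is invertible in $\ov T_\p$, hence in $T_\p$. So $k$ is also a pivot, and $\p\notin V(\mathfrak d)$. Thus $B=V(\mathfrak d)\cap O$ is clopen in $V(\mathfrak d)$. Write $\mathfrak d=\mathfrak d_1\cap\mathfrak d_2$ with $V(\mathfrak d_1)=B$ and $V(\mathfrak d_2)=V(\mathfrak d)\setminus B$. Since $\mathfrak d_2+\mathfrak b=R$, we have $1=\epsilon+g'w$ with $\epsilon\in\mathfrak d_2$ and $g'\in G$. Put
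\[
g=(\epsilon/w_k)e_k^*+g'.
\]
Then $gw=1$. If $\p\notin B$, then $\epsilon\in\mathfrak d_\p$, so $wg\in\La_\p$. If $\p\in B$, no entry $w_ig'_j$ of $wg'\in M_n(T_\p)$ is a unit, since otherwise $i$ would be a pivot of $w$. So the row $w_kg'$ and the trace $g'w=1-\epsilon$ vanish modulo the maximal ideal of $T_\p$. This proves the claim.

Now let $H$ be the $T$-module of columns $z$ with $zg\in\La$. We show that $g\phi H_\p$ contains a unit of $T_\p$ for each maximal ideal $\p$.

{\bf Case 1:} $\p\in\Sigma$. Let $j$ be a $\phi$-pivot of $y$ at $\p$. Since $w_jg$ is the $j$th row of $wg\in\La_\p$, we get $yg=(y/w_j)(w_jg)\in\La_\p$. So $y\in H_\p$, and $g\phi y=1$.

{\bf Case 2:} $\p\in B$. By Claim 3, $z=w_ke_l$ lies in $H_\p$, and $g\phi z=(w_kg)\phi e_l$ is congruent to the unit $\phi_{kl}$ modulo the maximal ideal of $T_\p$.

{\bf Case 3:} $\p\notin\Sigma\cup B$. Here $z=\theta w$ lies in $H_\p$, and $g\phi z$ lies in $T_\p$, being the trace of $\phi zg$. As $wg\in M_n(S)$ and some coordinate of $w$ is a unit of $S$, the row $g$ has entries in $S$. So $g\phi z=g\phi\theta\phi y\equiv g\phi y=1\pmod\n$. Since $T_\p\subseteq S$, the element $1-g\phi z$ is a nonunit of the local ring $T_\p$. Hence $g\phi z$ is a unit.

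Consequently, there is $z\in H$ with $g\phi z=1$. By Lemma~\ref{row}(2), at each prime $\p$ the vector $z$ has a $\phi$-pivot $j$ such that $(\phi z)_jg_j$ is a unit of $(\La_{jj})_\p$. It remains to check that $j\sim_\p1$ when $\p\in Z$. This is automatic if $\p\notin\Sigma$. If $\p\in\Sigma$, then $w$ has a pivot $i\sim_\p1$, because $y$ is good at $\p$. We have $w_ig_j\in(\La_{ij})_\p$ by Claim 3. Also $\phi z/w_i=(\phi zg)(w/w_i)\in\La_\p e_i$, so $(\phi z)_j/w_i\in(\La_{ji})_\p$. The product of these two elements is the unit $(\phi z)_jg_j$. By Lemma~\ref{classes}(1), $j\sim_\p i\sim_\p1$. So $z$ is good everywhere.
\end{proof}

\begin{lemma}\label{exist}
Let $\La$ be a tiled algebra, $\phi\in\La$, and $Z\subseteq\Spec(R)$ a closed set. Suppose $\phi x=x$ for some nonzero $x\in K^n$ which has pivot $1$ at each prime of $Z$. Then some vector is good at every prime.
\end{lemma}

\begin{proof}
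Call a pair $(P,t)$ \emph{admissible} if $t$ is a $P$-class, $1-\phi_t$ is not invertible in $(\La_t)_P$, and $1\in t$ in case $V(P)$ meets $Z$. We first observe:
\begin{itemize}
\item[$(*)$] if $(P,t)$ is admissible and $Q\supseteq P$, there is an admissible pair $(Q,t')$ with $t'\subseteq t$.
\end{itemize}
Indeed, if $V(Q)$ meets $Z$, then $1\in t$ and $1$ is a pivot of $x$ at $Q$. So the $Q$-class of $1$ works, by Lemma~\ref{classes}(3). Otherwise, apply Lemma~\ref{classes}(2) to $\La_t$ at $Q$. Since $1-\phi$ is singular, the same argument yields an admissible pair with $P=0$.

Call $(P,t)$ \emph{solvable} if some vector supported in $t$ is good on $V(P)$. It suffices to show that all admissible pairs are solvable. Suppose not, and order the unsolvable admissible pairs by letting $(P,t)\le(Q,t')$ if $P\subseteq Q$ and $t\supseteq t'$. Given a nonempty chain $\{(P_\alpha,t_\alpha)\}$, let $Q=\bigcup P_\alpha$. There is a smallest $t_\alpha$, so $(*)$ gives an admissible pair $(Q,t')$ with $t'\subseteq t_\alpha$ for all $\alpha$. An open set containing $V(Q)=\bigcap V(P_\alpha)$ contains some $V(P_\alpha)$, by quasi-compactness. Hence $(Q,t')$ is unsolvable. By Zorn's lemma, there is a maximal unsolvable admissible pair $(P,t)$.

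By $(*)$ and maximality, for each $Q\supsetneq P$ some vector supported in $t$ is good on $V(Q)$. By Lemma~\ref{classes}(4), for vectors supported in $t$ and primes in $V(P)$, being good for $(\La,\phi)$ is the same as being good for $(\La_t,\phi_t)$. Here, if $1\notin t$, then $Z$ misses $V(P)$ and is replaced by the empty set. Lemma~\ref{extend}, applied to $\La_t$ and $\phi_t$, now shows that $(P,t)$ is solvable, a contradiction.
\end{proof}

We return to modules. Let $A$ be torsion-free, viewed inside $KA=K\otimes_RA$. For $v\in KA$ and a $K$-linear form $f$ on $KA$, let $v\otimes f$ be the map $\xi\mapsto f(\xi)v$. It is an endomorphism of $A$ exactly when $f(A)v\subseteq A$, and all endomorphisms of rank at most one have this form. We call $A$ \emph{approximable} if each finite subset of $A$ is fixed pointwise by a finite sum of such endomorphisms. This is modeled on the dual basis condition for locally projective modules \cite{Zi}. Separable modules are clearly approximable. Composing with a projection shows that summands of approximable modules are approximable.

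\begin{lemma}\label{exch}
Let $A$ be approximable and let $u$ be an endomorphism of $A$ of rank one. Then $A$ has an idempotent endomorphism $p$ of rank one and an endomorphism $\gamma$ such that $(1-p)(1-u)\gamma=1-p$.
\end{lemma}

\begin{proof}
Write $u=v\otimes f$, and set $X=f(A)$ and $T=(X:X)$. Since $Xv\subseteq A$, the elements $c=f(v)$ and $b=1-c$ lie in $T$. Each $T_\p$ is local, so $bT\cap R$ and $cT\cap R$ are comaximal by Fact 1. Choose $r\in bT\cap R$ and $\tau\in T$ with $1-r=\tau c$. Also choose endomorphisms $v_i\otimes f'_i$ $(2\le i\le n)$ of rank one whose sum fixes $v$. Put
\[
v_1=v,\quad f_1=\tau f,\quad X_1=X,\qquad f_i=rf_i',\quad X_i=f_i'(A)\quad(i\ge2).
\]
Then $f_i(A)\subseteq X_i$ and $X_iv_i\subseteq A$ for all $i$. Consider the tiled algebra with $\La_{ij}=(X_i:X_j)$. The matrix $\phi=(f_i(v_j))$ lies in $\La$, and $\phi_{ij}\in r\La_{ij}$ for $i\ge2$. Its first column $x$ satisfies $\sum x_iv_i=(1-r)v+rv=v$. Hence $x\ne0$ and $\phi x=x$. Let $Z=V(bT\cap R)$. For $\p\in Z$, $r$ is a nonunit of $T_\p=(\La_{11})_\p$. So $x_1=1-r$ is a unit, and $1$ is a pivot of $x$ at $\p$.

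By Lemmas \ref{exist} and \ref{row}, there are a vector $y$, good at every prime, and a row $g$ with $yg\in\La$ and $g\phi y=1$. Set $v^*=\sum y_iv_i$, $f^*=\sum g_jf_j$ and $p=v^*\otimes f^*$. We have $y_ig_jf_j(A)\subseteq X_i$, so $p$ is an endomorphism of $A$. It is an idempotent of rank one, because $f^*(v^*)=g\phi y=1$.

Let $N=\{d\in K\mid dXv^*\subseteq A\}$. Then $Nf(v^*)$ is an ideal of $T$, and we claim that $Nf(v^*)+bT=T$. It suffices to check this at each $\p\in Z$. There $y$ has a $\phi$-pivot $j\sim_\p1$. If $j\ge2$, then $1=\sum_i\phi_{ji}y_i/(\phi y)_j\in r(\La_{jj})_\p=rT_\p$, which is absurd. So $j=1$. As $(\phi y)_1=\tau f(v^*)$, we get $y/(\tau f(v^*))\in\La_\p e_1$, and hence $1/(\tau f(v^*))\in N_\p$. Since $\tau\in T$, it follows that $1\in N_\p f(v^*)$, as claimed.

Write $1=df(v^*)+b\sigma$ with $d\in N$ and $\sigma\in T$, and put $v'=\sigma v-dv^*$. Then $Xv'\subseteq A$, and
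\[
(1-u)v'=\sigma bv-dv^*+df(v^*)v=v-dv^*.
\]
So $\gamma=1+v'\otimes f$ is an endomorphism of $A$ with $(1-u)\gamma=1-dv^*\otimes f$. As $(1-p)v^*=0$, the lemma follows.
\end{proof}

\begin{lemma}\label{sep}
Every approximable $R$-module is separable.
\end{lemma}

\begin{proof}
A nonzero approximable module has an endomorphism of rank one, and hence a summand of rank one by Lemma~\ref{exch}. By induction, approximable modules of finite rank are completely decomposable.

Next, let $A$ be approximable and $\beta=1-(u_1+\dots+u_m)$, where the $u_i$ are endomorphisms of rank at most one. We claim that $A$ has a summand $L$ of finite rank such that $\pi\beta$ is a split epimorphism, where $\pi:A\to A/L$ is the canonical map. We use induction on $m$, the case $m=0$ being trivial. We may assume $u_1\ne0$. Take $p$ and $\gamma$ for $u_1$ as in Lemma~\ref{exch}, and let $A'=(1-p)A$. The endomorphism $\beta'=(1-p)\beta\gamma|_{A'}$ of $A'$ equals
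\[
1_{A'}-\sum_{i=2}^m(1-p)u_i\gamma|_{A'}.
\]
By induction, $A'$ has a summand $L'$ of finite rank such that the composite of $\beta'$ with $A'\to A'/L'$ has a right inverse $\rho$. Let $L=pA\oplus L'$. Then $A/L=A'/L'$, and $\gamma\rho$ is a right inverse of $\pi\beta$. This proves the claim.

Finally, let $E\subseteq A$ be finite and let $\psi=u_1+\dots+u_m$ fix $E$ pointwise. Apply the claim to $\beta=1-\psi$. The kernel of $\pi\beta$ is a summand of $A$ containing $E$. Each of its elements $\xi=\beta\xi+\psi\xi$ lies in $L+\psi A$, so it has finite rank. Being approximable, it is completely decomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose (iii) fails. If $R$ is not an $i$-domain, apply Proposition~\ref{nec1}. If $R$ is an $i$-domain, then $\ov R$ is Pr\"ufer and $\Spec(\ov R)\to\Spec(R)$ is a closed continuous bijection. So $\ov R$ does not satisfy (C), and Proposition~\ref{nec2} applies to $\ov R$. In both cases, a completely decomposable $R$-module has a summand which is not separable. Since completely decomposable modules are separable, (i) and (ii) both fail.

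Assume (iii). A summand of a separable module is approximable, so (ii) follows from Lemma~\ref{sep}.

For (i), we first reduce to countable rank by Kaplansky's argument \cite{Ka1}, as in \cite{FM}. Let $e$ be an idempotent endomorphism of $M=\bigoplus_{i\in\Omega}X_i$, where the $X_i$ have rank one. For $\Gamma\subseteq\Omega$, let $M_\Gamma$ be the corresponding subsum. Each $eX_i$ lies in a finite subsum. So every index belongs to a countable set $\Gamma$ with $eM_\Gamma\subseteq M_\Gamma$. Hence $\Omega$ is the union of a continuous well-ordered chain of sets $\Gamma_\alpha$ with $eM_{\Gamma_\alpha}\subseteq M_{\Gamma_\alpha}$, starting from the empty set and with countable successive differences. Each $eM_{\Gamma_\alpha}$ is a summand of $M$, and so of $eM_{\Gamma_{\alpha+1}}$, with a complement of countable rank. The module $eM$ is the direct sum of these complements.

It remains to decompose an approximable module $A$ of countable rank. Let $a_1,a_2,\ldots\in A$ span $KA$. Applying Lemma~\ref{sep} to the successive complements, we find completely decomposable modules $L_1,L_2,\dots$ such that $L_1\oplus\dots\oplus L_m$ is a summand of $A$ containing $a_1,\dots,a_m$. This summand contains $A\cap(Ka_1+\dots+Ka_m)$. Therefore $A=\bigoplus L_m$, which proves (i).
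\end{proof}

We close this section with the integrally closed and Noetherian cases.

\begin{corollary}
An integrally closed domain is a BKK domain if and only if it is a Pr\"ufer domain satisfying {\rm (C)}. Moreover, a Pr\"ufer domain satisfies {\rm (C)} if and only if every summand of a direct sum of ideals is isomorphic to a direct sum of ideals.
\end{corollary}

\begin{proof}
The integrally closed $i$-domains are the Pr\"ufer domains. A submodule of rank one of a direct sum of ideals embeds in $R$ through a coordinate projection. Now apply Theorem~\ref{main} and Proposition~\ref{nec2}.
\end{proof}

\begin{corollary}\label{noeth}
{\rm (1)} A one-dimensional domain is a BKK domain if and only if it is an $i$-domain.\\
{\rm (2)} A Noetherian domain $R$ is a BKK domain if and only if $\dim(R)\le1$ and only one prime of $\ov R$ lies over each maximal ideal of $R$.
\end{corollary}

\begin{proof}
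In dimension at most one, proper closed subsets of the spectrum are spectra of zero-dimensional rings. They are totally disconnected, so (C) holds. If $R$ is Noetherian, $\ov R_P$ is a Krull domain by the Mori--Nagata theorem. So it is a valuation domain exactly when it is local of dimension at most one.
\end{proof}

\section{\bf Examples}\label{s4}

This section supplies BKK domains which are not $h$-local Pr\"ufer domains, and shows that the two conditions of Theorem~\ref{main}(iii) are independent. We first reduce (C) to principal ideals.

\begin{proposition}\label{crit}
An $i$-domain $R$ is a BKK domain if and only if the connected components of $V(aR)$ are irreducible for every nonzero $a\in R$. This holds whenever each nonzero element has only finitely many minimal primes, in particular when $R$ has finite character or Noetherian spectrum.
\end{proposition}

\begin{proof}
The condition is a special case of (C). Conversely, assume it holds, and let $I$ be a nonzero proper radical ideal with $V(I)$ connected. For each nonzero $a\in I$, the set $V(I)$ lies in a component $V(P_a)$ of $V(aR)$. So $a\in P_a\subseteq I$. By Fact 2, the primes $P_a$ form a chain. Hence their union $I$ is prime, and (C) holds.

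By Fact 2 again, distinct minimal primes of $aR$ are comaximal. If there are finitely many, their closures are therefore the connected components of $V(aR)$. Comaximality also shows that there are finitely many when $R$ has finite character.
\end{proof}

In particular, every Pr\"ufer domain of finite character is a BKK domain, which recovers \cite{FM}, Theorems 3.2 and 4.2. Finite character is far from necessary.

\begin{example}
The following B\'ezout domains are BKK domains, and none has finite character:\\
(1) the ring of all algebraic integers;\\
(2) the ring $\mathbb Z+X\mathbb Q[X]$;\\
(3) the ring $E$ of entire functions.

Indeed, the first is one-dimensional, and in the second each nonzero element has finitely many minimal primes. For a nonzero $f\in E$, the classical interpolation theorem identifies $E/fE$ with a product of local rings indexed by the zeros of $f$. In such a product, distinct maximal ideals are separated by an idempotent. So each connected component of $V(fE)$ has a single closed point. It is then a chain of primes, hence irreducible.
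\end{example}

\begin{example}
Let $k$ be a field. By Corollary~\ref{noeth}, $k[X^2,X^3]$ and $\mathbb Z[3i]$ are BKK domains which are not integrally closed. On the other hand, $k+X(X-1)k[X]$ and $\mathbb Z[5i]$ satisfy (C) but are not BKK domains.
\end{example}

\begin{example}
There is a two-dimensional B\'ezout domain $R$ which is not a BKK domain, although $R_P$ is a BKK domain for every prime $P$.

Let $G$ be the lattice-ordered group of continuous piecewise linear real functions on $[0,1]$. By the Krull--Kaplansky--Jaffard--Ohm theorem (\cite{Gi}, Theorem 18.6), $G$ is the group of divisibility of a B\'ezout domain $R$. Let $b,c\in R$ have the values $x$ and $1-x$, so that the value of $a=bc$ is the constant function $1$. No power of $b$ or $c$ is divisible by $a$. Hence $V(aR)$ is reducible. A nontrivial idempotent of $R/aR$ would express $aR$ as a product of two proper comaximal principal ideals. This would give $1=f+g$ with nonzero $f,g\in G$ and $\min(f,g)=0$, which is impossible since $[0,1]$ is connected. So $V(aR)$ is connected, and (C) fails. By Proposition~\ref{nec2}, some direct sum of ideals of $R$ has a summand which is not separable.

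Each $R_P$ is a valuation domain, hence a BKK domain. Its value group is a totally ordered quotient of $G$ by a convex sublattice subgroup, and such subgroups are real subspaces. Since $G$ is generated as a lattice by the affine functions, this quotient is an ordered real vector space of dimension at most two. So $\dim(R)\le2$, and equality holds by Corollary~\ref{noeth}(1).
\end{example}

\end{document}
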